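\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the Shi--Tam criteria for nonnegative ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi and Tam found two conditions under which an asymptotically flat three-manifold has nonnegative ADM mass even though its scalar curvature may be negative somewhere. We give a short proof of their theorem, with explicit constants. The main point is a curvature estimate that holds for spinors which satisfy no equation. It follows from one integration by parts and requires neither a pointwise bound for the spinor nor an estimate of its second derivatives.
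\end{abstract}

\maketitle

\section{Introduction}

By the positive mass theorem of Schoen and Yau \cite{SY}, an asymptotically flat (AF) three-manifold with scalar curvature $\cR\ge0$ has ADM mass $\m\ge0$. Witten \cite{W} found a proof by spinors, whose analytic details are in \cite{PT,B}. Following work of L.~Zhang and X.~Zhang \cite{ZZ}, Shi and Tam \cite{ST} showed that some negative scalar curvature can be allowed if it is outweighed either by the positive part of $\cR$ or by the full curvature tensor.

Write $\cR_\pm=\max\{\pm\cR,0\}$, let $\Lambda$ be the Sobolev constant of the manifold, and put
\[
a=\big\|\tfrac14\cR_-\big\|_{3/2},\qquad b=\big\|\tfrac14\cR_+\big\|_{3/2}.
\]
We shall prove their main theorem \cite[Theorem 1.1]{ST} in the following form (Corollaries \ref{cor:a} and \ref{cor:b}).

\begin{theorem}\label{thm:main}
An AF manifold $(M^3,g)$ with one end and with $\cR\in L^1(M)$ has $\m\ge0$ in each of the following cases.
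\begin{enumerate}
\item[(a)] $a<\Lambda/2$ and
\[
(\Lambda-2a)\int_M\cR_+\ge(\Lambda+2b)\int_M\cR_-.
\]
\item[(b)] $a<\Lambda$ and
\[
B\ge 15A^2\Big[\sup_M|Rm|\int_M\cR_-+\|\nabla Rm\|_2\Big(\int_M\cR_-\Big)^{1/2}\Big],
\]
where $A=\big(1-\sqrt{a/\Lambda}\,\big)^{-2}$ and
\[
B=\inf\Big\{\int_{M\setminus D}|Rm|^2\ \Big|\ \vol(D)\le\Big[A\Lambda^{-1}\int_M\cR_-\Big]^3\Big\}.
\]
\end{enumerate}
\end{theorem}

In \cite{ST}, part (b) is stated with unspecified absolute constants $C_1,C_2$ and a constant $A$ depending on $\Lambda$ and $\cR_-$. Here $C_1=15$, $C_2=1$, and $A$ depends only on $a/\Lambda$. Enlarging any of the three constants strengthens the hypothesis, so all larger values are covered too. The results of \cite{ST} on the Brown--York mass are separate from this theorem and are not treated here.

The proof in \cite{ST} first constructs a solution $u>0$ of $\Delta u=\frac14\cR u$ with $u\to1$ at infinity, and uses it as a barrier to obtain harmonic spinors $\Psi$. For (b), it then bounds $\sup u$ by Moser iteration and adapts the curvature estimates of Bray--Finster \cite{BF} and Finster--Kath \cite{FK}. Those estimates go through a bound for $\|\nabla^2\Psi\|_2$, which is found by commuting third derivatives and using the Dirac equation, and which involves $\sup|\Psi|$. The later curvature estimates in \cite{FKr,F} follow the same route; see the survey \cite{FN}. A Hilbert space construction of $\Psi$ would shorten the first part of the proof, but would leave both the second derivative estimate and the pointwise bound to be proved.

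We avoid both. We pair the Ricci identity for a spinor $\psi$ with the curvature applied to the bounded spinor $\psi/(1+|\psi|^2)$, and integrate by parts once (Lemma \ref{lem:curv}). This is the new step. Since it uses no equation for $\psi$, the Dirac equation need not be solved at all, and we can work with smooth spinors that are exactly constant near infinity. The only fact from elliptic theory that we use is the smoothness of weak solutions. The positive mass theorem is not assumed.

The other ingredients are known. Lemma \ref{lem:witten} is Witten's identity. The duality and cutoff argument for Theorem \ref{thm:inf} is standard for Dirac operators on complete manifolds, compare \cite{GL}; a related variational description of Witten spinors is in \cite{BO}. For (a) we apply the inequalities of Kato and Sobolev to $|\psi|-1$, as is done in \cite{ST}; see also \cite{H}. For (b) we take from \cite{BF} the fact that a single spinor detects all of the curvature in dimension three, and the idea of discarding the set where the spinor is short.

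In \S2 we express the mass as the infimum of an energy. In \S3 we estimate this energy and deduce the two parts of Theorem \ref{thm:main}.

\section{Construction of almost harmonic spinors}

Let $(M^3,g)$ be smooth, connected, complete and without boundary. We call it \emph{AF with one end} if $\cR\in L^1(M)$ and the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^3$, on which
\[
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-\tau})
\]
for some $\tau>\frac12$. In \cite{ST}, $\tau=1$. The mass is defined by
\[
16\pi\m=\lim_{r\to\infty}\int_{S(r)}\sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\,dS^i,
\]
where $S(r)$ is the coordinate sphere. The Sobolev constant $\Lambda>0$ is the largest number such that $\Lambda\|f\|_6^2\le\|\nabla f\|_2^2$ for all smooth, or equivalently all Lipschitz, functions $f$ with compact support. We use the norm $|Rm|^2=\sum R_{ijkl}^2$. As in \cite[\S2]{ST}, we take $M$ to be spin, that is, orientable; Remark \ref{rem:orient} removes this assumption.

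We recall some basic facts on spinors \cite[Chapter II]{LM}. Let $\langle\,,\rangle$ be the real part of the Hermitian product, and let $e_1,e_2,e_3$ be a local orthonormal frame. Clifford multiplication is parallel and skew-adjoint, and $e_ie_j+e_je_i=-2\delta_{ij}$. The Dirac operator $\D=\sum e_i\nabla_i$ is elliptic and formally self-adjoint. The Lichnerowicz formula and the Ricci identity are
\begin{gather}
\D^2=\nabla^*\nabla+\tfrac14\cR,\label{eq:lich}\\
\nabla^2_{ij}\psi-\nabla^2_{ji}\psi=F_{ij}\psi,\qquad F_{ij}=\tfrac12\sum_{k<l}R_{ijkl}\,e_ke_l.\label{eq:ricci}
\end{gather}
The operators $e_1e_2$, $e_1e_3$, $e_2e_3$ are skew-adjoint, anticommute and have square $-1$. Hence
\begin{equation}\label{eq:orth}
e_1e_2\psi,\ e_1e_3\psi,\ e_2e_3\psi\quad\text{are mutually orthogonal and have length }|\psi|.
\end{equation}
We also use Kato's inequality $|\nabla|\psi||\le|\nabla\psi|$.

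Fix a smooth spinor $\psi_0$ which, near infinity, has length one and constant components with respect to the frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$. There
\begin{equation}\label{eq:conn}
\begin{gathered}
\nabla_j\psi_0=\tfrac14\sum_{k,l}\omega_{jkl}\,e_ke_l\psi_0,\\
\omega_{jkl}=g(\nabla_{e_j}e_k,e_l)=\tfrac12(\partial_kg_{jl}-\partial_lg_{jk})+O(r^{-1-2\tau}).
\end{gathered}
\end{equation}
In particular $|\nabla\psi_0|=O(r^{-1-\tau})$ is square integrable. Call a smooth spinor \emph{admissible} if it equals $\psi_0$ outside a compact set, and let
\[
Q(\psi)=\int_M\Big(|\nabla\psi|^2+\tfrac14\cR|\psi|^2\Big).
\]

\begin{lemma}[Witten]\label{lem:witten}
If $\psi$ is smooth with compact support, then $Q(\psi)=\|\D\psi\|_2^2$. If $\psi$ is admissible, then $Q(\psi)=\|\D\psi\|_2^2+4\pi\m$.
\end{lemma}

\begin{proof}
By \eqref{eq:lich}, the vector field $Y_i=\langle\nabla_i\psi+e_i\D\psi,\psi\rangle$ has divergence $|\nabla\psi|^2+\frac14\cR|\psi|^2-|\D\psi|^2$. In the first case $Y$ vanishes near infinity. In the second, \eqref{eq:orth} and \eqref{eq:conn} show that near infinity
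\[
Y_i=-\sum_{j\ne i}\langle\nabla_j\psi_0,e_ie_j\psi_0\rangle=-\frac12\sum_j\omega_{jij}
=\frac14\sum_j(\partial_jg_{ij}-\partial_ig_{jj})+O(r^{-1-2\tau}).
\]
So the flux of $Y$ through $S(r)$ tends to $4\pi\m$. Now apply the divergence theorem.
\end{proof}

\begin{theorem}\label{thm:inf}
If $a<\Lambda$, then $4\pi\m=\inf\{Q(\psi)\mid\psi\text{ admissible}\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:witten}, we must make $\|\D\psi_0+\D\xi\|_2$ arbitrarily small with $\xi\in C_0^\infty$. Since $\D\psi_0\in L^2$, it suffices to show that $\D(C_0^\infty)$ is dense in $L^2$.

Let $\sigma\in L^2$ be orthogonal to $\D(C_0^\infty)$. Then $\D\sigma=0$ weakly, so $\sigma$ is smooth. Choose cutoff functions $\chi_k\in C_0^\infty(M)$ that equal $1$ on sets exhausting $M$ and satisfy $\sup|\nabla\chi_k|\to0$. The inequalities of Kato, Sobolev and H\"older, followed by Lemma \ref{lem:witten}, give
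\[
(\Lambda-a)\|\chi_k\sigma\|_6^2\le Q(\chi_k\sigma)=\|\D(\chi_k\sigma)\|_2^2=\int_M|\nabla\chi_k|^2|\sigma|^2\longrightarrow0.
\]
Hence $\sigma=0$.
\end{proof}

\section{Lower bounds and nonnegativity of ADM mass}

Put $\alpha=a/\Lambda$ and $\beta=b/\Lambda$, and define two seminorms by $\|f\|_\pm^2=\frac14\int_M\cR_\pm|f|^2$. For an admissible spinor $\psi$ we write $t=\|\nabla\psi\|_2$, so that
\[
Q(\psi)=t^2+\|\psi\|_+^2-\|\psi\|_-^2.
\]
The function $w=|\psi|-1$ is Lipschitz with compact support. By the inequalities of Sobolev and Kato,
\begin{equation}\label{eq:sob}
\Lambda\|w\|_6^2\le t^2.
\end{equation}
H\"older's inequality then gives $\|w\|_+\le\sqrt\beta\,t$ and $\|w\|_-\le\sqrt\alpha\,t$. By the triangle inequality,
\begin{equation}\label{eq:tri}
\|1\|_+\le\|\psi\|_++\sqrt\beta\,t,\qquad \|\psi\|_-\le\|1\|_-+\sqrt\alpha\,t.
\end{equation}

\begin{theorem}\label{thm:a}
If $0<\theta<1-\alpha$, then
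\[
16\pi\m\ge\frac{\theta}{\theta+\beta}\int_M\cR_+-\frac{1-\theta}{1-\theta-\alpha}\int_M\cR_-.
\]
\end{theorem}

\begin{proof}
For admissible $\psi$, the Cauchy--Schwarz inequality applied to \eqref{eq:tri} gives
\[
\|1\|_+^2\le\Big(1+\frac\beta\theta\Big)\big(\|\psi\|_+^2+\theta t^2\big),\qquad
\|\psi\|_-^2\le(1-\theta)\Big(\frac{\|1\|_-^2}{1-\theta-\alpha}+t^2\Big).
\]
Hence
\[
Q(\psi)=\big(\|\psi\|_+^2+\theta t^2\big)+\big((1-\theta)t^2-\|\psi\|_-^2\big)
\ge\frac{\theta\,\|1\|_+^2}{\theta+\beta}-\frac{(1-\theta)\|1\|_-^2}{1-\theta-\alpha}.
\]
Take the infimum over $\psi$ and use Theorem \ref{thm:inf}.
\end{proof}

\begin{corollary}\label{cor:a}
Condition \textup{(a)} of Theorem \ref{thm:main} implies $\m\ge0$.
\end{corollary}

\begin{proof}
Since $\alpha<\frac12$, we may take $\theta=\frac12$. Then
\[
16\pi\m\ge\frac{\Lambda}{\Lambda+2b}\int_M\cR_+-\frac{\Lambda}{\Lambda-2a}\int_M\cR_-\ge0.\qedhere
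\]
\end{proof}

\begin{remark}
For $\alpha<\frac12$, the choice $\theta=\beta(1-2\alpha)/(\alpha+\beta)$ gives the lower bound of \cite[Theorem 3.1]{ST} in dimension three. If $\alpha=0$ or $\beta=0$, let $\theta\to1$ or $\theta\to0$, respectively.
\end{remark}

We turn to (b). Let $K=\sup_M|Rm|$ and $L=\|\nabla Rm\|_2$.

\begin{lemma}\label{lem:curv}
If $L<\infty$, then every admissible spinor $\psi$ satisfies
\[
\int_M|Rm|^2\frac{|\psi|^2}{1+|\psi|^2}\le6\,(Kt^2+Lt).
\]
\end{lemma}

\begin{proof}
Let $s=|\psi|^2$ and $\varphi=\psi/(1+s)$. One obtains $\nabla_i\varphi$ from $\nabla_i\psi$ by multiplying its component along $\psi$ by $(1-s)/(1+s)^2$ and its orthogonal component by $1/(1+s)$. Thus
\[
|\varphi|\le\tfrac12,\qquad|\nabla\varphi|\le|\nabla\psi|.
\]
By \eqref{eq:orth}, $F_{ij}$ multiplies the length of every spinor by the same factor $|F_{ij}|=\frac12(\sum_{k<l}R_{ijkl}^2)^{1/2}$. The same holds for $\nabla F$ with $\nabla Rm$ in place of $Rm$. Therefore
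\[
\sum_{i,j}|F_{ij}|^2=\tfrac18|Rm|^2,\qquad\sum_{i,j,k}|(\nabla_kF)_{ij}|^2=\tfrac18|\nabla Rm|^2.
\]
Consider the vector field $X_i=\sum_j\langle\nabla_j\psi,F_{ij}\varphi\rangle$. Using $F_{ij}=-F_{ji}$ and \eqref{eq:ricci}, and then the Cauchy--Schwarz inequality, we find
\begin{align*}
\dv X&=\frac12\sum_{i,j}\langle F_{ij}\psi,F_{ij}\varphi\rangle
+\sum_{i,j}\big\langle\nabla_j\psi,\;F_{ij}\nabla_i\varphi+(\nabla_iF)_{ij}\varphi\big\rangle\\
&\ge\frac{|Rm|^2}{16}\,\frac{s}{1+s}-\frac1{\sqrt8}\Big(|Rm|\,|\nabla\psi|^2+\frac{\sqrt3}2\,|\nabla Rm|\,|\nabla\psi|\Big).
\end{align*}
Since $|X|=O(r^{-3-2\tau})$, the flux of $X$ through $S(r)$ tends to zero. Integrate over $M$, and use $\int_M|\nabla Rm|\,|\nabla\psi|\le Lt$ and $16/\sqrt8<6$.
\end{proof}

\begin{theorem}\label{thm:b}
Suppose $a<\Lambda$, $L<\infty$ and $\m<0$. Let $E=A\int_M\cR_-$, where $A=(1-\sqrt\alpha)^{-2}$. Then there is a bounded open set $D$ such that
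\[
\vol(D)\le(E/\Lambda)^3,\qquad\int_{M\setminus D}|Rm|^2\le\tfrac{15}2KE+15L\sqrt E.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:inf}, some admissible $\psi$ has $Q(\psi)<0$. Then $t<\|\psi\|_-\le\|1\|_-+\sqrt\alpha\,t$ by \eqref{eq:tri}, so $4t^2\le E$. Let $D=\{|\psi|<\frac12\}$. On $D$ we have $|w|>\frac12$, and \eqref{eq:sob} gives
\[
\vol(D)\le2^6\|w\|_6^6\le(4t^2/\Lambda)^3\le(E/\Lambda)^3.
\]
Outside $D$ we have $|\psi|^2/(1+|\psi|^2)\ge\frac15$, and Lemma \ref{lem:curv} gives
\[
\int_{M\setminus D}|Rm|^2\le30\,(Kt^2+Lt)\le\tfrac{15}2KE+15L\sqrt E.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:b}
Condition \textup{(b)} of Theorem \ref{thm:main} implies $\m\ge0$.
\end{corollary}

\begin{proof}
Suppose (b) holds and $\m<0$. Then $\cR_-\not\equiv0$ by Theorem \ref{thm:inf}, so $KE>0$. Since $B\le\|Rm\|_2^2<\infty$, condition (b) forces $L<\infty$. As $A\ge1$, Theorem \ref{thm:b} gives
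\[
B<15\big(KE+L\sqrt E\,\big)\le15A^2\Big[K\int_M\cR_-+L\Big(\int_M\cR_-\Big)^{1/2}\Big],
\]
which contradicts (b).
\end{proof}

\begin{remark}\label{rem:orient}
If $M$ is not orientable, choose a spin structure on its oriented double cover. Use the bundle over $M$ whose fibre at $x$ is the sum of the two spinor spaces above $x$. Locally, and over the simply connected end, this bundle is a sum of two spinor bundles. So \eqref{eq:lich}--\eqref{eq:conn} hold, with $\psi_0$ taken in one summand near infinity, and all the proofs above apply without change.
\end{remark}

\end{document}
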